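\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}

\title{Sharp tail thresholds for exponential convergence of the Sinkhorn algorithm in entropy martingale optimal transport}
\author{Claude}
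\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give sharp tail conditions under which the Sinkhorn algorithm for entropy martingale optimal transport converges exponentially in relative entropy. The supports of the marginals may be unbounded and may coincide. We assume that the cost is bounded and measurable, that the marginals $\mu,\nu$ are in strict convex order, and that $\nu$ is log-concave up to a bounded factor. The tail condition is $\int e^{a\Lambda^*}\mathrm d\mu<\infty$, where $\Lambda^*$ is the Cram\'er transform of $\nu$. In every dimension the convergence is exponential if $a\ge2$. For Gaussian $\nu$ it suffices that $a\ge5/3$, and for $\nu$ uniform on a convex body it suffices that $a>1$. The thresholds $2$ and $5/3$ are optimal: below them we prove stretched exponential rates and show by examples that their exponents cannot be improved. We also treat arbitrary compactly supported $\nu$ with $\mu$ reaching the boundary, which contains the convergence theorem of Kazeykina, Ren and Wang.
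\end{abstract}

\tableofcontents

\section{Introduction}

Martingale optimal transport originates in the model-independent pricing of options \cite{BHP,GHT}. Its entropic version (EMOT) selects, among the martingale couplings of two laws $\mu$ and $\nu$, the one closest in relative entropy to a reference measure. When the reference is $\mu\otimes\nu$, the solution is the martingale Schr\"odinger bridge of \cite{NW,BBBL}. Dual potentials were constructed in dimension one in \cite{NW}, for compactly supported marginals in \cite{CMS}, and for a compactly supported first marginal in \cite{CXZ}.

The Sinkhorn algorithm for EMOT was proposed for finitely supported marginals by De March \cite{DM}. Chen, Conforti, Ren and Wang \cite{CCRW} proved exponential convergence for compactly supported marginals on the line. Eckstein and Lakhal \cite{EL} proved it for general linear constraints, provided the log-densities of the iterates are uniformly bounded.

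Our starting point is the theorem of Kazeykina, Ren and Wang \cite{KRW}. It gives exponential convergence in relative entropy in any dimension, for a Lipschitz cost and marginals in strict convex order, when $\operatorname{supp}\nu$ is compact and convex and contains $\operatorname{supp}\mu$ in its interior. Bifronte, Ley and Sylvestre \cite{BLS} subsequently treated a variant of the algorithm with an explicit gradient step. They allow bounded measurable costs and non-convex supports, but the supports are still compact and $\mu$ stays at a positive distance from the boundary of the convex hull of $\operatorname{supp}\nu$. These results rest on uniformly bounded potentials, and they exclude, for instance, two Gaussian marginals. For classical entropic transport, exponential rates in unbounded settings are known from \cite{CDG,Eck,CCGT}.

In this paper we remove both compactness and the separation of the supports. Suppose that $\nu$ is log-concave up to a bounded factor, with Cram\'er transform $\Lambda^*$, and that $\int e^{a\Lambda^*}\mathrm d\mu<\infty$ for some $a>1$. For every bounded cost we prove that the entropy error after $n$ iterations is at most $C\exp(-n^\theta/C)$, where
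\[
\theta=\min\{a-1,1\}\ \text{ in general},\qquad
\theta=\min\Bigl\{\frac{2(a-1)}{3-a},1\Bigr\}\ \text{ for Gaussian }\nu,
\]
and $\theta=1$ when $\nu$ is uniform on a convex body. Whenever $\theta<1$, it is the best possible exponent. In particular, the conclusion of \cite{KRW} can fail without compactness, even for a Gaussian $\nu$, a strictly more concentrated sub-Gaussian $\mu$, and a bounded Lipschitz cost. This is an effect of the martingale constraint, since the classical Sinkhorn algorithm with a bounded cost converges exponentially for all marginals.

We take three ideas from \cite{KRW}: the terminal potentials are convex up to a bounded error, strict convex order bounds them after a rescaling, and functions affine in $y$ cancel when two martingale couplings are compared. The passage from a stability estimate to a rate follows \cite{CCGT,KRW}. Since our potentials are unbounded, the stability estimate (Theorem~\ref{thm:stability}) has a remainder, carried by the set where the current potential far exceeds the optimal one. We show that this excess is removed at a definite speed (Proposition~\ref{prop:block}), so the rate is governed by the growth of the potentials. A barrier argument gives the optimal growth (Proposition~\ref{prop:growth}). In the examples, the potential develops a corner which steepens while it travels slowly to infinity.

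Section~\ref{sec:main} states the assumptions and results. Section~\ref{sec:identities} contains the entropy identities. Section~\ref{sec:uniform} bounds the potentials in $L^1(\nu)$ and constructs the optimizer. Section~\ref{sec:stability} proves the stability estimate, Section~\ref{sec:rates} the rates, and Section~\ref{sec:sharp} their optimality. The facts we need about log-concave measures are in the appendix.

\section{Main results}\label{sec:main}

Let $\mu,\nu$ be probability measures on $\R^d$ with finite first moments. We write $\nu(f)$ for $\int f\dd\nu$, $H$ for relative entropy, and $\cM(\mu,\nu)$ for the set of couplings $\mu(\mathrm dx)\gamma_x(\mathrm dy)$ of $\mu$ and $\nu$ such that $\gamma_x$ has barycenter $x$ for $\mu$-a.e.\ $x$. Given a probability measure $R=e^{-c}\,\mu\otimes\nu$, the EMOT problem is
\begin{equation}\label{eq:emot}
\inf_{\gamma\in\cM(\mu,\nu)}H(\gamma\mid R).
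\end{equation}
Let $\cY=\operatorname{supp}\nu$ and let $\Omega$ be the interior of its convex hull. If $\cY$ lies in a proper affine subspace, we work in its affine hull.

\begin{assumption}[Marginals and cost]\label{ass:main}
\leavevmode
\begin{enumerate}
\item The marginals have the same barycenter, and $\mu(\Omega)=1$.
\item The cost $c$ is Borel and $C_c:=\sup|c|<\infty$.
\item \textbf{Strict convex order.} We have $\mu(u)<\nu(u)$ for each lower semicontinuous convex $u:\R^d\to[0,\infty]$ with $\nu(u)<\infty$ that is not affine on $\Omega$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:order}
By Jensen's inequality, condition (3) holds if some $\gamma\in\cM(\mu,\nu)$ has $\gamma_x\sim\nu$ on a set of positive $\mu$-measure. It is therefore necessary for the optimizer to have an exponential form. If $\operatorname{supp}\mu$ is a compact subset of $\Omega$, it suffices to check (3) for continuous $u$, as in \cite{KRW}. Indeed, one may replace $u$ by the supremum of its supporting affine functions at the points of a large compact subset of $\Omega$.
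\end{remark}

\begin{definition}[Martingale Sinkhorn iteration]\label{def:sinkhorn}
Set $\psi^0=0$. Given $\psi^n$ and $x\in\Omega$, let
$\ell^n_x(y)=-\varphi^{n+1}(x)-h^{n+1}(x)\cdot(y-x)$
be the affine function for which
\[
\pi^n_x(\mathrm dy):=e^{\ell^n_x(y)-\psi^n(y)-c(x,y)}\,\nu(\mathrm dy)
\]
is a probability measure with barycenter $x$. Then set
\[
\psi^{n+1}(y):=\log\int e^{\ell^n_x(y)-c(x,y)}\,\mu(\mathrm dx).
\]
We write $\pi^n=\mu(\mathrm dx)\pi^n_x(\mathrm dy)$, and $\nu^n$ for its second marginal.
\end{definition}

This is the iteration of \cite{KRW}, where $\pi^n$ is denoted by $\pi^{n+1,n}$. To measure how far a point lies in the tail of $\nu$, we use the Cram\'er transform
\[
\Lambda^*(x):=\sup_{p\in\R^d}\Bigl\{p\cdot x-\log\int e^{p\cdot y}\,\nu(\mathrm dy)\Bigr\}
\]
and, when $\cY$ is compact, the function
\[
\omega(x):=\sup\bigl\{\max\nolimits_{\cY}\ell:\ \ell\text{ affine},\ \ell(x)\ge0,\ \nu(\ell_+)\le1\bigr\},\qquad x\in\Omega.
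\]

\begin{assumption}[Tails]\label{ass:tails}
One of the following holds.
\begin{enumerate}
\item[$(\mathrm C)$] The set $\cY$ is compact and $\mu(e^{t\omega})<\infty$ for every $t>0$.
\item[$(\mathrm L_a)$] We have $\kappa^{-1}\bar\nu\le\nu\le\kappa\bar\nu$ for some $\kappa\ge1$ and some probability measure $\bar\nu$ with a log-concave density, and $\mu(e^{a\Lambda^*})<\infty$, where $a>1$.
\end{enumerate}
\end{assumption}

The function $\omega$ is bounded on compact subsets of $\Omega$, by \eqref{eq:affine-bounded} below. Thus the hypotheses of \cite{KRW} imply Assumption~\ref{ass:main} and $(\mathrm C)$. If $\cY$ is finite, then $\omega$ is bounded on all of $\Omega$ and $(\mathrm C)$ is automatic.

We first identify the limit of the iteration.

\begin{theorem}[The optimizer]\label{thm:optimizer}
Under Assumptions~\ref{ass:main} and~\ref{ass:tails}, the iteration is well defined, and \eqref{eq:emot} has a finite value and a unique minimizer $\pi^\star$. There are $\varphi^\star\in L^1(\mu)$, $\psi^\star\in L^1(\nu)$ and a measurable $h^\star$ such that
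\[
\frac{\mathrm d\pi^\star}{\mathrm dR}(x,y)=\exp\bigl(-\varphi^\star(x)-\psi^\star(y)-h^\star(x)\cdot(y-x)\bigr).
\]
\end{theorem}

Put $E_n:=H(\pi^\star\mid\pi^n)$. Our main result is the following.

\begin{theorem}[Exponential convergence]\label{thm:exponential}
Under Assumption~\ref{ass:main}, there is $\alpha\in(0,1)$ such that
\[
E_n\le\alpha^nE_0,\qquad n\ge0,
\]
in each of the following cases:
\begin{enumerate}
\item $(\mathrm C)$ holds;
\item $(\mathrm L_a)$ holds with $a\ge2$;
\item $(\mathrm L_a)$ holds with $a\ge5/3$, and $\bar\nu$ is Gaussian;
\item $(\mathrm L_a)$ holds with $a>1$, and $\bar\nu$ is uniform on a convex body.
\end{enumerate}
\end{theorem}

For heavier tails a stretched exponential rate remains.

\begin{theorem}[Rates below the thresholds]\label{thm:stretched}
Let Assumption~\ref{ass:main} and $(\mathrm L_a)$ hold with $1<a<2$. Then there is $C<\infty$ such that
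\[
E_n\le C\exp(-n^\theta/C),\qquad n\ge0,
\]
with $\theta=a-1$. If $\bar\nu$ is Gaussian and $a<5/3$, this holds with $\theta=2(a-1)/(3-a)$.
\end{theorem}

Neither the thresholds nor these exponents can be improved.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d=1$, $1<\beta\le2$, $\nu(\mathrm dy)\propto e^{-|y|^\beta/\beta}\mathrm dy$, $1<a<2$, and
\[
\theta>\theta(\beta,a):=\frac{\beta(a-1)}{\beta-(\beta-1)(a-1)}.
\]
There are a law $\mu$ and a bounded Lipschitz cost $c$, satisfying Assumption~\ref{ass:main} and $(\mathrm L_a)$, and a constant $C$, such that $E_n\ge\exp(-Cn^\theta)$ for all $n\ge1$.
\end{theorem}

Indeed, $\theta(\beta,a)\to a-1$ as $\beta\downarrow1$, while $\theta(2,a)=2(a-1)/(3-a)$ is less than $1$ exactly when $a<5/3$. Taking $\mu\otimes\delta_0$ and $\nu\otimes N(0,I_{d-1})$ gives the same lower bounds in every dimension.

\begin{remark}[Examples and scope]
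If $\nu$ has a density bounded above and below on $[0,1]$, case (4) asks that $\int(x(1-x))^{-a}\mu(\mathrm dx)<\infty$ for some $a>1$. If $\mu=N(0,\Sigma_0)$ and $\nu=N(0,\Sigma_1)$ with $\Sigma_0\prec\Sigma_1$, then for every bounded cost the rate is at least stretched exponential, and it is exponential when $\Sigma_0\prec\frac35\Sigma_1$. The examples of Theorem~\ref{thm:sharp} have an atomic $\mu$ and a nonzero cost. We do not decide whether the thresholds are lower for $c=0$, or when $\mu$ is also Gaussian. The constants $\alpha$ and $C$ are not explicit.
\end{remark}

\section{Entropy identities and optimality}\label{sec:identities}

In Sections~\ref{sec:identities}--\ref{sec:rates}, Assumptions~\ref{ass:main} and~\ref{ass:tails} are in force. The letter $C$ denotes constants that depend only on the data and may change from line to line. We place the common barycenter, which lies in $\Omega$, at the origin.

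Let $D(x):=\inf_{|e|=1}\nu\{y:e\cdot(y-x)\ge0\}$ be the half-space depth. A convex function $u\ge0$ on $\R^d$ that is finite on $\Omega$ is at least $u(x)$ on a half-space through $x\in\Omega$. Hence
\begin{equation}\label{eq:depth}
u(x)\le\nu(u)/D(x),\qquad x\in\Omega.
\end{equation}
We have $1/D\in L^1(\mu)$. Under $(\mathrm C)$ this follows from $1/D\le\omega$, obtained by testing with multiples of $e\cdot(y-x)$. Under $(\mathrm L_a)$ it follows from Lemma~\ref{lem:cramer}(b).

If $K\subset\Omega$ is compact, then $\int(e\cdot(y-x))_+\nu(\mathrm dy)$ is bounded away from zero for $x\in K$ and $|e|=1$, by continuity. It follows that $\inf_KD>0$ and that
\begin{equation}\label{eq:affine-bounded}
\{\ell\text{ affine}:\ \nu(\ell_+)\le1,\ \max\nolimits_K\ell\ge-1\}\quad\text{has bounded coefficients.}
\end{equation}

\begin{definition}[Admissible potentials]
A Borel function $\psi:\R^d\to(-\infty,\infty]$ is \emph{admissible} if $\psi\in L^1(\nu)$ and $G-C_c\le\psi\le G+C_c$ for a convex Borel function $G$.
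\end{definition}

The domain of $G$ is convex and has full $\nu$-measure, so it contains $\Omega$. In particular $\psi$ has an affine minorant.

\begin{proposition}[The martingale half-step]\label{prop:halfstep}
Let $\psi$ be admissible. For each $x\in\Omega$ there is exactly one affine function $\ell_x$ such that $\pi_x:=e^{\ell_x-\psi-c(x,\cdot)}\nu$ is a probability measure with barycenter $x$. For $x,y\in\Omega$ and every probability measure $P$ with barycenter $y$,
\begin{align}
\ell_x(x)&=\pi_x\bigl(\psi+c(x,\cdot)\bigr)+H(\pi_x\mid\nu),
&\ell_x(y)&\le P(\psi)+H(P\mid\nu)+C_c,\label{eq:variational}\\
\ell_x(y)&\le\ell_y(y)+2C_c,
&D(x)\ell_x(x)&\le\nu\bigl((\ell_x)_+\bigr)\le\nu(\psi_+)+e^{C_c}.\label{eq:line-bounds}
\end{align}
\end{proposition}

\begin{proof}
The function $p\mapsto\log\int e^{p\cdot(y-x)-\psi(y)-c(x,y)}\nu(\mathrm dy)$ is lower semicontinuous and strictly convex. It is finite somewhere because $\psi$ has an affine minorant, and coercive because $x\in\Omega$. Its domain is $\R^d$ under $(\mathrm C)$, and is open under $(\mathrm L_a)$ by Lemma~\ref{lem:logconcave}(a). It therefore has a unique critical point, which is its minimizer and depends measurably on $x$. This point is the slope of $\ell_x$.

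The function $\ell_x-\psi-c(x,\cdot)=\log(\mathrm d\pi_x/\mathrm d\nu)$ has an affine majorant and a $\pi_x$-integrable negative part. Integrating it gives the identity in \eqref{eq:variational}. The inequality there is the bound $P(f)\le H(P\mid\nu)+\log\nu(e^f)$ for $f=\ell_x-\psi$. Taking $P=\pi_y$ gives the first part of \eqref{eq:line-bounds}. The second part follows from \eqref{eq:depth} and $(\ell_x-\psi)_+\le e^{\ell_x-\psi}$.
\end{proof}

Write $\pi^\psi=\mu(\mathrm dx)\pi_x(\mathrm dy)$. By \eqref{eq:line-bounds}, $\ell_x(x)$ lies between $\ell_0(x)-2C_c$ and a multiple of $1/D(x)$. Thus
\[
\Phi(\psi):=\nu(\psi)-\int\ell_x(x)\,\mu(\mathrm dx)
\]
is finite. Subtracting an affine function from $\psi$ subtracts it from every $\ell_x$, and changes neither $\pi^\psi$ nor $\Phi(\psi)$. We call this a change of gauge. The next statement is the form we need of the classical identities of \cite{Csi}; compare \cite[Section~3]{KRW}.

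\begin{proposition}[Pythagorean identity and decrement]\label{prop:identities}
For admissible $\psi$ and $\gamma\in\cM(\mu,\nu)$,
\begin{equation}\label{eq:pythagoras}
H(\gamma\mid R)=H(\gamma\mid\pi^\psi)-\Phi(\psi).
\end{equation}
In particular, if $\pi^\psi\in\cM(\mu,\nu)$, it is the unique minimizer of \eqref{eq:emot}. Every $\psi^n$ is admissible, $s_n:=\psi^{n+1}-\psi^n$ equals $\log(\mathrm d\nu^n/\mathrm d\nu)$, and
\begin{equation}\label{eq:decrement}
\delta_n:=H(\nu\mid\nu^n)=\nu(e^{s_n}-1-s_n)\le\Phi(\psi^n)-\Phi(\psi^{n+1}).
\end{equation}
\end{proposition}

\begin{proof}
For $\mu$-a.e.\ $x$ we have $H(\gamma_x\mid\nu)+\gamma_x(c(x,\cdot))=H(\gamma_x\mid\pi_x)+\ell_x(x)-\gamma_x(\psi)$. Integration in $x$ gives \eqref{eq:pythagoras}.

Suppose that $\psi^n$ is admissible. The formula for $s_n$ follows from Tonelli's theorem. The function $\psi^{n+1}$ is within $C_c$ of the convex function $\log\int e^{\ell^n_x}\mu(\mathrm dx)$. Its positive part is integrable because $\nu(e^{s_n})=1$. It then has an affine minorant, so it is admissible. Finally $\delta_n=\nu(\psi^n)-\nu(\psi^{n+1})$, and by Jensen's inequality
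\[
e^{\ell^n_x(x)-\ell^{n+1}_x(x)}\le\pi^{n+1}_x\bigl(e^{\ell^n_x-\ell^{n+1}_x}\bigr)=\nu\bigl(e^{\ell^n_x-\psi^{n+1}-c(x,\cdot)}\bigr).
\]
The right-hand side has $\mu$-integral one. Hence $\int\ell^n_x(x)\mu(\mathrm dx)\le\int\ell^{n+1}_x(x)\mu(\mathrm dx)$, which proves \eqref{eq:decrement}.
\end{proof}

\section{Uniform estimates and existence of the optimizer}\label{sec:uniform}

\subsection{Good gauges}

We adapt the rescaling argument of \cite{KRW} from the supremum norm to the norm of $L^1(\nu)$.

\begin{proposition}[Uniform bound modulo affine functions]\label{prop:gauge}
We have $\sum_n\delta_n<\infty$. There are $C_\psi<\infty$ and affine functions $\lambda_n$ such that $\hat\psi^n:=\psi^n-\lambda_n$ is nonnegative on $\overline\Omega$ and $\nu(\hat\psi^n)\le C_\psi$. Under $(\mathrm C)$ we may also require $\hat\psi^n\le C_\psi$ on $\overline\Omega$.
\end{proposition}

\begin{proof}
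Put $\tilde\psi^n=\psi^n-\ell^n_0$ and $\tilde\ell^n_x=\ell^n_x-\ell^n_0$. Then $\nu(\tilde\psi^n_-)\le e^{C_c}$ and $\tilde\ell^n_x(x)\ge-2C_c$. Suppose that $t_n:=\nu(\tilde\psi^n)\to\infty$ along a subsequence. The functions $u_n:=t_n^{-1}\sup_{x\in\Omega}\tilde\ell^n_x$ are convex and nonnegative, and \eqref{eq:line-bounds} gives, on $\Omega$,
\[
\tilde\ell^n_y(y)\le t_nu_n(y)\le\tilde\ell^n_y(y)+2C_c,\qquad u_n\le C/D.
\]
Let $(x_i)_{i\ge1}$ be dense in $\Omega$, with $x_1=0$. Using \eqref{eq:affine-bounded}, we extract a further subsequence along which $u_n$ converges on $\Omega$ to a convex function $u$, and each $\tilde\ell^n_{x_i}/t_n$ converges to an affine function $l_i$. Then $l_i$ supports $u$ at $x_i$, and $l_1=0$. So $\sup_il_i$ is a nonnegative lower semicontinuous convex extension of $u$, which we still denote by $u$, and $u(0)=0$.

Since $\nu(\exp(\max_{i\le k}\tilde\ell^n_{x_i}-\tilde\psi^n))\le ke^{C_c}$, Jensen's inequality gives $\nu(\max_{i\le k}l_i)\le1$ for every $k$. Hence $\nu(u)\le1$. On the other hand, $\Phi(\psi^0)\ge\Phi(\psi^n)\ge t_n(1-\mu(u_n))$, so $\mu(u)\ge1$ by dominated convergence. Being nonnegative, nonzero and vanishing at $0$, the function $u$ is not affine on $\Omega$. This contradicts strict convex order.

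Thus $(\tilde\psi^n)$ is bounded in $L^1(\nu)$. By \eqref{eq:line-bounds}, $\Phi(\psi^n)$ is bounded below, and \eqref{eq:decrement} gives $\sum\delta_n<\infty$.

Under $(\mathrm L_a)$, the density of $\nu$ is bounded below near $0$. The convex functions associated with $\tilde\psi^n$ are therefore uniformly bounded near $0$, and their supporting affine functions at $0$ have bounded coefficients. We subtract these and add $C_c$. Under $(\mathrm C)$, we have $\tilde\ell^n_x+2C_c\le C\omega(x)$ on $\overline\Omega$ by \eqref{eq:line-bounds}. Moreover, by \eqref{eq:affine-bounded}, $\tilde\ell^n_x$ is uniformly bounded for $x$ in a compact subset of $\Omega$ of positive $\mu$-measure. Hence $|\psi^{n+1}-\ell^n_0|\le C$ on $\overline\Omega$, and the claim follows.
\end{proof}

Let $\cG$ be the class of admissible functions satisfying the bounds stated for $\hat\psi^n$. Let $\nu_\circ=\nu$ under $(\mathrm C)$, and let $\nu_\circ$ be the uniform law on a fixed closed ball in $\Omega$ under $(\mathrm L_a)$.

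\begin{lemma}[Bounds on compact sets]\label{lem:core}
For $\psi\in\cG$ and $x\in\Omega$ we have $0\le\pi_x(\psi)\le\ell_x(x)+C_c\le C/D(x)$. If $K\subset\Omega$ is compact, there is $C_K$ such that for all $\psi\in\cG$ and $x\in K$, the coefficients of $\ell_x$ and the second moment of $\pi_x$ are at most $C_K$ in absolute value, and $\pi_x\ge\nu_\circ/C_K$.
\end{lemma}

\begin{proof}
The first claim and the bound on $\ell_x$ follow from Proposition~\ref{prop:halfstep} and \eqref{eq:affine-bounded}. The functions in $\cG$ are uniformly bounded on the support of $\nu_\circ$, by definition or by \eqref{eq:depth}. This gives the lower bound on $\pi_x$. The moment bound is trivial under $(\mathrm C)$. Under $(\mathrm L_a)$, the lower bound on $\pi_x$ and Lemma~\ref{lem:logconcave}(a) show that its covariance $\Sigma$ satisfies $\Sigma\succeq I/C_K$ and $\det\Sigma\le C_K$, so $\Sigma$ is bounded.
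\end{proof}

\subsection{Existence of the optimizer}

For two admissible potentials $\psi,\psi'$, with associated objects $\ell_x,\pi$ and $\ell'_x,\pi'$, put
\begin{equation}\label{eq:notation}
g=\psi'-\psi,\qquad r(x,y)=r_x(y)=\ell'_x(y)-\ell_x(y),\qquad w=r-g=\log\frac{\mathrm d\pi'}{\mathrm d\pi}.
\end{equation}
The squared Hellinger distances are $\cH_x:=\pi_x((e^{w/2}-1)^2)\le2$ and $\cH:=\int\cH_x\,\mu(\mathrm dx)$. The following lemma is a truncated version of the entropy cancellation in \cite{KRW}.

\begin{lemma}[Truncated cancellation]\label{lem:truncation}
Let $M\ge2$ and $\tau(t)=\max\{-M,\min\{t,M\}\}$. Then
\[
\cH_x\le\int\tau(g)\dd(\pi_x-\pi'_x)+\frac3M(\pi_x+\pi'_x)(r_x^2).
\]
\end{lemma}

\begin{proof}
The affine function $r_x$ has the same integral under $\pi_x$ and $\pi'_x$, so
\[
\int\tau(g)\dd(\pi_x-\pi'_x)=\int\bigl(\tau(r_x)-\tau(g)\bigr)(e^w-1)\dd\pi_x+\int\bigl(\tau(r_x)-r_x\bigr)\dd(\pi_x-\pi'_x).
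\]
The first integrand on the right is nonnegative. Where $|r_x|\le M-1$, it is at least $\min\{|w|,1\}\,|e^w-1|\ge(e^{w/2}-1)^2$. The remaining set contributes at most $(\pi_x+\pi'_x)(|r_x|>M-1)\le\frac2M(\pi_x+\pi'_x)(r_x^2)$ to $\cH_x$. Finally, $|\tau(t)-t|\le t^2/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimizer}]
Take $\psi=\hat\psi^m$, $\psi'=\hat\psi^n$ and a compact $K\subset\Omega$. On $K$ we use Lemmas~\ref{lem:core} and~\ref{lem:truncation}. Off $K$ we use $-\psi\le\tau(g)\le\psi'$, which gives $\int\tau(g)\dd(\pi_x-\pi'_x)\ge-C/D(x)$. We obtain
\[
\cH\le M\nu(|e^{s_n}-e^{s_m}|)+\frac{C_K}M+C\int_{K^c}\frac{\mathrm d\mu}D.
\]
Choose $K$, then $M$, and use $\delta_n\to0$ with Pinsker's inequality. This shows that $(\pi^n)$ is Cauchy in Hellinger distance. It therefore converges in total variation to a coupling $\pi^\star$ of $\mu$ and $\nu$.

Along a subsequence, for $\mu$-a.e.\ $x$, the densities $\mathrm d\pi^n_x/\mathrm d\nu$ converge $\nu$-a.e.\ and in $L^1(\nu)$. For one such $x$, pass to a further subsequence along which $\ell^n_x-\lambda_n$ converges. Then $\hat\psi^n$ converges $\nu$-a.e.\ in $[0,\infty]$. Let $\psi^\star$ be its pointwise upper limit along this subsequence. An upper limit of convex functions is convex, so Fatou's lemma gives $\psi^\star\in\cG$. For $\mu$-a.e.\ $x$, the bounded sequence $\ell^n_x-\lambda_n$ now converges to an affine function $\ell^\star_x$. The second moments of $\pi^n_x$ are bounded, so $\pi^\star_x$ has barycenter $x$. Hence $\pi^\star=\pi^{\psi^\star}\in\cM(\mu,\nu)$. Proposition~\ref{prop:identities} completes the proof, with $\varphi^\star(x)=-\ell^\star_x(x)$ and $h^\star(x)=-\nabla\ell^\star_x$.
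\end{proof}

By \eqref{eq:pythagoras} and \eqref{eq:decrement},
\begin{equation}\label{eq:E}
E_n=\Phi(\psi^n)-\Phi(\psi^\star)<\infty,\qquad E_{n+1}\le E_n-\delta_n.
\end{equation}

\subsection{Pointwise bounds in the log-concave case}

Assume $(\mathrm L_a)$ and put $V:=\Lambda^*+2$. We use the tilted measures $\nu_y$, the ellipsoids $Q_y(\rho)$ centered at $y$, and the uniform laws $U_{y,\rho}$ on them, which are defined before Lemma~\ref{lem:cramer}. Lemma~\ref{lem:logconcave} applies, with the same constants, to every $\pi_x$ arising from an admissible potential.

\begin{lemma}[Local averaging]\label{lem:averaging}
Let $\psi$ be admissible, $y\in\Omega$ and $B\ge1$, and suppose that $|\psi|\le B$ on $Q_y(\rho_0)$. Then $|\psi-\psi(y)|\le C$ on $Q_y(\rho_0/B)$, and
\[
\ell_x(y)\le\psi(y)+V(y)+d\log B+C\qquad\text{for all }x\in\Omega.
\]
In particular, $\psi^n\le CnV$ on $\Omega$.
\end{lemma}

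\begin{proof}
The first claim follows from the convexity of $G$. For the second, use \eqref{eq:variational} with $P=U_{y,\rho_0/B}$ and Lemma~\ref{lem:cramer}(a). For $\psi=\hat\psi^n$, \eqref{eq:depth} and Lemma~\ref{lem:cramer} allow $B=e^{CV(y)}$. Hence $\ell^n_x-\psi^n\le CV$ for all $x$, and so $s_n\le CV$.
\end{proof}

The optimal potentials satisfy better bounds, because $\pi^\star$ has second marginal $\nu$.

\begin{lemma}[Moments of the optimal potentials]\label{lem:moments}
The function $x\mapsto\ell^\star_x(x)$ belongs to $L^q(\mu)$ for every $q<\infty$. For every $\varepsilon>0$ and $x\in\Omega$,
\[
\psi^\star(x)\le C_\varepsilon e^{\varepsilon V(x)},\qquad H(\pi^\star_x\mid\nu)\le(1+\varepsilon)V(x)+C_\varepsilon.
\]
\end{lemma}

\begin{proof}
We omit the stars. Fix $1<a_1<a_2<\min\{a,2\}$ and put $F(t)=\nu(\psi>t)$ for $t\ge1$. Since $\nu(\ell_x-\psi>t)\le Ce^{-t}$, the inequality $\ell_x(x)>2t$ implies $D(x)\le F(t)+Ce^{-t}$. Lemma~\ref{lem:cramer}(b) gives $\mu(D^{-a_2})<\infty$, so
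\begin{equation}\label{eq:phi-tail}
\mu\{x:\ell_x(x)>2t\}\le C\bigl(F(t)+e^{-t}\bigr)^{a_2}.
\end{equation}
Next, $\pi_x(e^{\psi-\ell_x})\le C$ and $\psi\ge0$, so $\pi_x((\ell_x)_-)\le C$. If $\ell_x(x)\le2t$, it follows that $\pi_x(|\ell_x|)\le Ct$. Lemma~\ref{lem:logconcave}(b) then gives $\pi_x(\psi>t^{a_1})\le C\exp(-t^{a_1-1}/C)$. Integrating in $x$, we get
\[
F(t^{a_1})\le CF(t)^{a_2}+C\exp(-t^{a_1-1}/C).
\]
Thus $F(t)=O(t^{-q})$ implies $F(t)=O(t^{-qa_2/a_1})$. Starting from $q=1$, we find that $\psi$ has all moments. So does $\ell_x(x)$, by \eqref{eq:phi-tail}.

The bound on $\psi$ follows from \eqref{eq:depth} with $u=(G+C_c)^q$ and Lemma~\ref{lem:cramer}(b). By \eqref{eq:variational} and Jensen's inequality, $H(\pi_x\mid\nu)\le\ell_x(x)-\psi(x)+3C_c$. Lemma~\ref{lem:averaging}, with $B=C_\varepsilon e^{\varepsilon V(x)/d}$, gives the last claim.
\end{proof}

\section{A stability estimate for unbounded potentials}\label{sec:stability}

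In this section $(\mathrm L_a)$ holds with any $a>1$. We use the notation \eqref{eq:notation} with $\psi=\psi^\star$, so that $\pi=\pi^\star$. Let $\nu'=e^s\nu$ be the second marginal of $\pi'$, and put $\delta=H(\nu\mid\nu')$ and $\chi(t)=\min\{t^2,1\}$.

\begin{theorem}[Stability with a remainder]\label{thm:stability}
There are $\eta\in(0,1)$, $\cH_\circ>0$ and $C<\infty$ with the following property. Let $\psi'\in\cG$ satisfy $\cH\le\cH_\circ$. After subtracting from $\psi'$ an affine function with coefficients bounded by $C$, we have
\begin{equation}\label{eq:stab-g}
\nu(\chi(g))\le C\delta,\qquad |g|\le C\ \text{ on }\{y\in\Omega:\delta e^{aV(y)}\le1/C\}.
\end{equation}
Moreover, for $1\le L\le\log(1/\delta)$, there is a function $p_L\ge0$ with
\begin{equation}\label{eq:stab-split}
e^s\le e^{L-g}+p_L\quad\nu\text{-a.e.},\qquad\nu(p_L)\le C\delta e^{-\eta L},
\end{equation}
and
\begin{equation}\label{eq:stab-entropy}
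H(\pi^\star\mid\pi')\le C\delta+\nu\bigl((g-2L)_+\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Fix $1<a_1<a_2<a$. Put $N=\nu(\chi(g))$ and $b_x=\|r_x\|_{L^2(\pi_x)}$. We use repeatedly that $\chi(t+t')\le2\chi(t)+2\chi(t')$ and $\chi(w)\le C(e^{w/2}-1)^2$.

\emph{Step 1: choice of the gauge.}
In any gauge, $g=r-w$ and Jensen's inequality give
\begin{equation}\label{eq:N}
N\le C\cH+2\int\chi(b_x)\,\mu(\mathrm dx).
\end{equation}
By the entropy bound of Lemma~\ref{lem:moments} and Markov's inequality, the set $A_x=\{\mathrm d\pi_x/\mathrm d\nu\le Ce^{a_1V(x)}\}$ satisfies $\pi_x(A_x)\ge1/C$ for all $x$, if $C$ is large. Lemma~\ref{lem:logconcave}(b) yields
\begin{equation}\label{eq:b}
\chi(b_x)\le C\int_{A_x}\chi(r_x)\dd\pi_x\le C\cH_x+C_1e^{a_1V(x)}N,
\end{equation}
where $C_1$ does not depend on the gauge. Choose a compact $K\subset\Omega$ with $\mu(K)\ge1/2$ and $C_1\int_{K^c}e^{a_1V}\mathrm d\mu\le1/4$. Pick $x_0\in K$ with $\cH_{x_0}\le2\cH$, and subtract $r_{x_0}$ from $\psi'$. Its coefficients are bounded by Lemma~\ref{lem:core}.

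In the new gauge $g=-w(x_0,\cdot)$, so $\nu_\circ(\chi(g))\le C\cH$. For $x\in K$, Lemmas~\ref{lem:core} and~\ref{lem:logconcave}(b) give $\chi(b_x)\le C\nu_\circ(\chi(r_x))\le C(\cH_x+\cH)$. Using this on $K$ and \eqref{eq:b} off $K$, we find $\int\chi(b_x)\mu(\mathrm dx)\le C\cH+N/4$. With \eqref{eq:N}, this proves
\begin{equation}\label{eq:poincare}
N+\int\chi(b_x)\,\mu(\mathrm dx)\le C\cH.
\end{equation}

\emph{Step 2: a pointwise bound.}
We claim that, for a small constant $\varepsilon_1>0$,
\begin{equation}\label{eq:g-pointwise}
|g(y)|\le C\qquad\text{whenever }\cH e^{a_1V(y)}\le\varepsilon_1.
\end{equation}
Let $\varepsilon=(a_1-1)/d$. By Lemmas~\ref{lem:moments} and~\ref{lem:averaging}, we have $|\psi^\star-\psi^\star(y)|\le C$ on $Q_y(\rho)$ for $\rho=e^{-\varepsilon V(y)}/C$. Lemma~\ref{lem:cramer}(a) gives $U_{y,\rho}\le Ce^{a_1V(y)}\nu$. Hence $U_{y,\rho}(|g|>1)\le C\varepsilon_1<2^{-d}/3$ by \eqref{eq:poincare}. There is then a vector $z$ such that $y-z$, $y+z$ and $y+2z$ all lie in $Q_y(\rho)\cap\{|g|\le1\}$. The convex function $G'$ associated with $\psi'$ is within $C$ of $\psi^\star(y)$ at these three points. The claim follows from
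\[
2G'(y+z)-G'(y+2z)\le G'(y)\le\tfrac12\bigl(G'(y+z)+G'(y-z)\bigr).
\]

\emph{Step 3: comparison of the conditional laws.}
Let $\cI=\{x\in\Omega:\cH e^{a_2V(x)}>\varepsilon_1\}$. By $(\mathrm L_a)$,
\begin{equation}\label{eq:irregular}
\mu(\cI)\le C\cH^{a/a_2}.
\end{equation}
Fix $x\in\Omega\setminus\cI$. By \eqref{eq:g-pointwise} and Lemma~\ref{lem:cramer}(a), $|g|\le C$ on $Q_x(\rho_1)$ for a constant $\rho_1>0$. The densities of $\pi_x$ and $\pi'_x$ with respect to $\nu_x$ are log-concave up to a bounded factor, and all three measures have barycenter $x$. Lemma~\ref{lem:logconcave}(c) gives $|z|_{\nu_x}\le C\min\{|z|_{\pi_x},|z|_{\pi'_x}\}$. Thus $|g(x+z)|\le C$ whenever this minimum is at most a constant $\rho_2>0$. For such $z$, since $r_x$ is affine,
\[
|w(x,x+z)+w(x,x-z)-2w(x,x)|\le C.
\]
A second use of Lemma~\ref{lem:logconcave}(c) shows that the norms $|\cdot|_{\pi_x}$ and $|\cdot|_{\pi'_x}$ are uniformly equivalent. By Lemma~\ref{lem:logconcave}(a), $w(x,x+z)$ is then bounded for $|z|_{\pi_x}\le1/C$, and so is $r_x(x+z)$. Consequently $b_x\le C$ and $\|r_x\|_{L^2(\pi'_x)}\le Cb_x$. By \eqref{eq:poincare} and Lemma~\ref{lem:logconcave}(b), for $t\ge1$,
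\begin{equation}\label{eq:r-bounds}
\int_{\cI^c}(\pi_x+\pi'_x)(r_x^2)\,\mu(\mathrm dx)\le C\cH,\qquad
\int_{\cI^c}\pi'_x(r_x>t)\,\mu(\mathrm dx)\le C\cH e^{-t/C}.
\end{equation}
For the second bound we used that $e^{-t/(Cb)}\le C'b^2e^{-t/C'}$ when $b\le C$ and $t\ge1$.

\emph{Step 4: comparison with the marginal entropy.}
Apply Lemma~\ref{lem:truncation} off $\cI$, and the bounds $\cH_x\le2$ and $|\tau|\le M$ on $\cI$. This gives
\[
\cH\le\nu\bigl(\tau(g)(1-e^s)\bigr)+C\cH/M+CM\cH^{a/a_2}.
\]
Fix $M$ large and then $\cH_\circ$ small, so that the last two terms add up to at most $\cH/2$. Since $|1-e^s|\le2|e^{s/2}-1|+(e^{s/2}-1)^2$ and $\nu((e^{s/2}-1)^2)\le\delta$, we obtain $\cH/2\le2M\sqrt{N\delta}+M\delta$. By \eqref{eq:poincare}, $\cH\le C\delta$. Together with \eqref{eq:poincare} and \eqref{eq:g-pointwise}, this proves \eqref{eq:stab-g}.

For $1\le t\le\log(1/\delta)$, let $p_t$ be the $\nu$-density of the second marginal of $\mathbf 1_{\{r>t\}}\pi'$. Since $\pi'=e^{r-g}\pi$ and $\pi$ has second marginal $\nu$, we have $e^s\le e^{t-g}+p_t$. By \eqref{eq:irregular} and \eqref{eq:r-bounds}, $\nu(p_t)\le C\delta e^{-\eta t}$ for a small $\eta$. This is \eqref{eq:stab-split}.

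\emph{Step 5: the entropy bound.}
For $x\notin\cI$ we integrate the inequality
\[
e^w-1-w\le C(e^{w/2}-1)^2+(-w-2)_+\le C(e^{w/2}-1)^2+(g-1)_++r^2
\]
against $\pi_x$, which bounds $H(\pi_x\mid\pi'_x)$. For $x\in\cI$ we use Lemma~\ref{lem:core} and the bound on the change of gauge:
\[
H(\pi_x\mid\pi'_x)=\pi_x(g)-r_x(x)\le\pi_x\bigl((g-1)_+\bigr)+\ell^\star_x(x)+C(1+|x|).
\]
The last two terms have all moments under $\mu$. By H\"older's inequality and \eqref{eq:irregular}, their integral over $\cI$ is at most $C\cH$. Therefore $H(\pi\mid\pi')\le C\delta+\nu((g-1)_+)$.

It remains to show that $\int_1^{2L}\nu(g>t)\dd t\le C\delta$. The range $t\le8/\eta$ is covered by $\nu(g>1)\le N$. Let $4/\eta\le t\le L$. If $g>2t$ and $p_t\le e^{-\eta t/2}$, then $s\le1-\eta t/2$. Hence
\[
\nu(g>2t)\le\nu(-s-1\ge\eta t/2-2)+C\delta e^{-\eta t/2}.
\]
The integral of the right-hand side over $t\ge4/\eta$ is at most $C\delta$, because $(-s-1)_+\le e^s-1-s$.
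\end{proof}

\section{Exponential convergence}\label{sec:rates}

\subsection{The compact case}

Under $(\mathrm C)$ the multiplier $h$ may be unbounded, but the terminal potentials are bounded. This is enough for the stability argument of \cite{KRW}, once its lower bound is restricted to a compact set of starting points.

\begin{proof}[Proof of Theorem~\ref{thm:exponential}(1)]
Take $\psi=\psi^\star$ and $\psi'=\hat\psi^n$ in \eqref{eq:notation}. Let $d_g$ be the distance in $L^2(\nu)$ from $g$ to the affine functions. Integrating first in $y$ cancels $r_x$, and $\nu-\nu^n$ annihilates affine functions. Hence
\[
J:=H(\pi^\star\mid\pi^n)+H(\pi^n\mid\pi^\star)=\nu\bigl(g(1-e^{s_n})\bigr)\le d_g\|e^{s_n}-1\|_{L^2(\nu)}.
\]
Fix a compact $K\subset\Omega$ with $\mu(K)>0$. By Lemma~\ref{lem:core}, $w$ is bounded on $K\times\cY$ and $\pi^\star_x\ge\nu/C$ for $x\in K$. So $J\ge\int_K\pi^\star_x((e^w-1)w)\,\mu(\mathrm dx)\ge d_g^2/C$. Finally, \eqref{eq:line-bounds} gives $e^{s_n}\le C\mu(e^{C\omega})<\infty$. Therefore $E_n\le J\le C\|e^{s_n}-1\|^2_{L^2(\nu)}\le C\delta_n$, and \eqref{eq:E} concludes the proof.
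\end{proof}

\subsection{Removing the remainder}

From now on $(\mathrm L_a)$ holds. Since $\pi^n\to\pi^\star$ in total variation, Theorem~\ref{thm:stability} applies to $\hat\psi^n$ for all $n\ge n_0$. Write the resulting function $g$ as
\[
g_n=\psi^n-\psi^\star-\sigma_n,
\]
where $\sigma_n$ is affine and $\sigma_n-\lambda_n$ has bounded coefficients. We have $\sigma_{n+1}-\sigma_n=s_n+g_n-g_{n+1}$. By \eqref{eq:stab-g} and \eqref{eq:decrement}, $\nu(\chi(\sigma_{n+1}-\sigma_n))\le C(\delta_n+\delta_{n+1})$. After increasing $n_0$, Lemma~\ref{lem:logconcave}(b) gives
\begin{equation}\label{eq:sigma}
|\sigma_{n+1}(y)-\sigma_n(y)|\le C(\delta_n+\delta_{n+1})^{1/2}(1+|y|).
\end{equation}
Put $S_n=\sum_{k\ge n}\delta_k$. Then $S_n\to0$, and $S_n\le E_n$ by \eqref{eq:E}. Once $S_n\le e^{-L}$, each iteration lowers the large values of $g_n$ by a multiple of $L$. This is the content of the next proof.

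\begin{proposition}[Gain over a block of iterations]\label{prop:block}
There are $L_0\ge1$ and $C$ with the following property. If $m\ge n_0$, $L\ge L_0$, $T\ge0$,
\[
S_m\le e^{-L}\qquad\text{and}\qquad\nu\bigl((g_m-T)_+\bigr)\le e^{-2L},
\]
then $E_n\le e^{-(1+\eta/4)L}$ for all $n\ge m+C(L+T/L)$.
\end{proposition}

\begin{proof}
For $n\ge m$ we have $\delta_n\le e^{-L}$. Let $p_{n,L}$ be the function in \eqref{eq:stab-split}, so that $e^{g_n+s_n}\le e^L+e^{g_n}p_{n,L}$. Then
\[
g_{n+1}\le\max\{L,\,g_n-\eta L/2\}+1+\xi_n,\qquad
\xi_n:=e^{\eta L/2}p_{n,L}+(|\sigma_{n+1}-\sigma_n|-1)_+.
\]
By \eqref{eq:stab-split}, \eqref{eq:sigma} and $(t-1)_+\le t^4$, we have $\sum_{n\ge m}\nu(\xi_n)\le C\epsilon$, where $\epsilon:=e^{-(1+\eta/2)L}$. If $L\ge4/\eta$, induction on $k$ gives
\[
g_{m+k}\le\max\{L+1,\,g_m-k\eta L/4\}+\sum_{n=m}^{m+k-1}\xi_n.
\]
Hence $\nu((g_n-2L)_+)\le C\epsilon$ for $n\ge m+4T/(\eta L)$. For these $n$, \eqref{eq:stab-entropy} gives $S_n\le E_n\le C\delta_n+C\epsilon$, so that $S_{n+1}=S_n-\delta_n\le(1-1/C)S_n+\epsilon$. After $CL$ further steps $S_n\le C\epsilon$, and then $E_n\le CS_n+C\epsilon\le C\epsilon$. This is at most $e^{-(1+\eta/4)L}$ if $L_0$ is large.
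\end{proof}

We apply the proposition twice along the levels $L_j:=(1+\eta/4)^jL_0$. Both times we start from an integer $m_0\ge\max\{n_0,L_0\}$ with $S_{m_0}\le e^{-L_0}$. The first application uses only the crude bound of Lemma~\ref{lem:averaging}.

\begin{lemma}[Polynomial growth]\label{lem:polynomial}
The functions $\sigma_n$ have bounded coefficients. For all $n\ge0$ and $x,y\in\Omega$,
\begin{equation}\label{eq:refined}
|\psi^n|\le CV^C,\qquad\ell^n_x(x)\ge-C(1+|x|),\qquad\ell^n_x(y)\le\psi^n(y)+V(y)+C\log V(y).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:averaging} and \eqref{eq:sigma}, $g_m\le CmV$. By Lemma~\ref{lem:cramer}(c), we may take $T=Cm(L+\log m)$ in Proposition~\ref{prop:block}. Let $m_j=A^jm_0$ for an integer $A\ge2$. Then $L_j\le m_j$ and $(\log m_j)/L_j\le C\log A$. So the block that starts at $m_j$ with level $L_j$ ends by time $Cm_j\log A$, which is at most $m_{j+1}$ if $A$ is large. By induction, $E_{m_j}\le e^{-L_j}$ for $j\ge1$. Thus $\delta_n\le E_n\le C\exp(-n^{\theta_0}/C)$ for some $\theta_0>0$.

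By \eqref{eq:sigma}, the coefficients of $\sigma_n$, and hence of $\lambda_n$, are bounded. With Proposition~\ref{prop:gauge} and Lemma~\ref{lem:core}, this gives the lower bounds on $\psi^n$ and $\ell^n_x(x)$. Fix $y\in\Omega$. By \eqref{eq:stab-g}, $|g_n(y)|\le C$ for $n\ge m:=\lceil CV(y)^{1/\theta_0}\rceil$. Hence $\psi^n(y)\le\psi^m(y)+CV(y)$ for $n\ge m$, while $\psi^n(y)\le CmV(y)$ for $n\le m$. This proves the first bound in \eqref{eq:refined}. The last follows from Lemma~\ref{lem:averaging} with $B=CV(y)^C$.
\end{proof}

\subsection{Optimal growth of the potentials}

The thresholds come from the following estimate. They are the values of $a$ at which the exponent $q$ equals $2$.

\begin{proposition}[Growth bound]\label{prop:growth}
We have $\psi^n\le CV^q$ on $\Omega$ for all $n$, where
\begin{enumerate}
\item $q=a/(a-1)$, if $a\le2$;
\item $q=(a+1)/(2(a-1))$, if $\bar\nu$ is Gaussian and $a\le5/3$;
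\item $q=2$, if $\bar\nu$ is uniform on a convex body.
\end{enumerate}
\end{proposition}

\begin{proof}
In cases (1) and (3), put $W=V$ and $\gamma=a$. In case (2), choose affine coordinates in which $\bar\nu$ is standard, so that $V(y)=|y|^2/2+O(1)$, and put $W(y)=\max\{1,|y|\}$ and $\gamma=(1+a)/2$. Let $p=\gamma/(\gamma-1)$ in cases (1) and (2), and $p=2$ in case (3). In all cases $W$ is convex, $p\ge2$, $1+|y|\le CW$, $V\le CW^{p/2}$ and $W^p\le CV^q$. Set
\[
b(t)=t^p\exp(-t^{-1/4}),\qquad\text{so that}\qquad\frac{tb'(t)}{b(t)}=p+\frac14t^{-1/4}.
\]
We show that there is $t_0$, independent of $n$ and of $A\ge1$, such that $\psi^n\le Ab(W)$ on $\Omega$ implies $\psi^{n+1}\le Ab(W)$ on $\Omega\cap\{W\ge t_0\}$. By \eqref{eq:refined}, we can then choose $A$ so that $\psi^n\le Ab(W)$ on $\{W\le t_0\}$ for all $n$. The proposition follows by induction from $\psi^0=0$.

Fix $y\in\Omega$ with $t:=W(y)$ large. Call $x$ \emph{outer} if $W(x)>t/\gamma+\sqrt t$, and \emph{inner} otherwise.

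\emph{Outer points.} We claim that
\begin{equation}\label{eq:outer}
\ell^n_x(y)\le\psi^n(y)+aV(x)-\sqrt t.
\end{equation}
If $W=V$, this follows from \eqref{eq:refined} and $aV(x)>t+a\sqrt t$. In the Gaussian case, let $G$ be the convex function associated with $\psi^n$, and put $f(z)=\ell^n_x(z)-G(z)-|z|^2/2$. This function is $1$-strongly concave and is within $C$ of the log-density of $\pi^n_x$. By Lemma~\ref{lem:logconcave}(a), $\max f\le f(x)+C$, so the maximum is attained within distance $C$ of $x$. Also $f(x)\le C\log V(x)$ by \eqref{eq:refined}. Since $t\le\gamma|x|$, we get $f(y)\le-|y-x|^2/2+C|x|$. Therefore
\[
\ell^n_x(y)-\psi^n(y)-aV(x)\le x\cdot y-\gamma|x|^2+C|x|\le|x|(C-\gamma\sqrt t)\le-\sqrt t.
\]

\emph{Inner points.} Let $\vartheta=t^{-1/2}$ and $z=y+\vartheta(x-y)$. We claim that
\begin{equation}\label{eq:Wz}
W(z)\le t\bigl(1-\vartheta(1/p-\vartheta)\bigr).
\end{equation}
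In cases (1) and (2) this follows from the convexity of $W$. In case (3), the image of $\nu_x$ under $v\mapsto y+\vartheta(v-y)$ is supported in $\cY$ and has barycenter $z$. Its entropy relative to $\nu$ is at most $\Lambda^*(x)+d\log(1/\vartheta)+C$. Hence $V(z)\le t/a+C\sqrt t$, which implies \eqref{eq:Wz} for large $t$.

Since $ub'(u)/b(u)\ge p+\frac14t^{-1/4}$ for $u\le t$, \eqref{eq:Wz} gives, for large $t$,
\[
\log\frac{b(W(z))}{(1-\vartheta)b(t)}\le-\Bigl(p+\frac14t^{-1/4}\Bigr)\vartheta\Bigl(\frac1p-\vartheta\Bigr)+\vartheta+\vartheta^2\le-\frac{t^{-3/4}}{8p}.
\]
As $\ell^n_x$ is affine, \eqref{eq:refined} gives $(1-\vartheta)\ell^n_x(y)=\ell^n_x(z)-\vartheta\ell^n_x(x)\le Ab(W(z))+Ct^{p/2}$. Since $A\ge1$ and $p-3/4>p/2$, we conclude that
\begin{equation}\label{eq:inner}
\ell^n_x(y)\le Ab(t)-t^{p-3/4}/C+Ct^{p/2}\le Ab(t)-\sqrt t.
\end{equation}

By \eqref{eq:outer} and \eqref{eq:inner}, $\psi^{n+1}(y)\le Ab(t)-\sqrt t+C_c+\log\mu(e^{aV})$. This is at most $Ab(t)$ for $t\ge t_0$.
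\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponential}(2)--(4) and Theorem~\ref{thm:stretched}]
Decreasing $a$ to $2$ or $5/3$ if necessary, we apply Proposition~\ref{prop:growth} and obtain an exponent $q\ge2$. Since $\psi^\star\ge0$ and $|\sigma_m|\le CV$, we have $g_m\le CV^q$ for all $m\ge n_0$. By Lemma~\ref{lem:cramer}(c), we may take $T=CL^q$ in Proposition~\ref{prop:block}. The passage from level $L_j$ to level $L_{j+1}$ then takes at most $CL_j^{q-1}$ iterations. Summing a geometric series, we get $E_n\le e^{-L_j}$ for $n\ge CL_j^{q-1}$ and $j\ge1$. Thus
\[
E_n\le C\exp\bigl(-n^{1/(q-1)}/C\bigr).
\]
This is Theorem~\ref{thm:stretched}.

In the cases of Theorem~\ref{thm:exponential}, $q=2$. If $E_0=0$, there is nothing to prove. Otherwise $\pi^0\ne\pi^\star$, so $\delta_0>0$ by Proposition~\ref{prop:identities}, and $E_n\le E_1<E_0$ for $n\ge1$. Together with $E_n\le Ce^{-n/C}$, this gives $\sup_{n\ge1}(E_n/E_0)^{1/n}<1$.
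\end{proof}

\section{Sharpness of the thresholds}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. The notation introduced here is local to this section. Put $U(y)=|y|^\beta/\beta$, $\gamma=1+(a-1)/\beta$ and $p=\beta+\beta/\theta$. For $x>0$,
\begin{equation}\label{eq:pivot}
(a-1)U(x)=(\gamma-1)xU'(x).
\end{equation}
The condition $\theta>\theta(\beta,a)$ means that $p<\gamma/(\gamma-1)$. Choose $\gamma'>\gamma$ with $p<\gamma'/(\gamma'-1)$, and then $r\in(1,\gamma')$ so close to $1$ that
\[
\Gamma:=\frac{\gamma'r-1}{\gamma'-1}>r^p.
\]
The construction depends on a large number $K$. Constants $C$ do not depend on $K$ or on any index, and $o(1)$ refers to $K\to\infty$, uniformly in all indices.

\subsection{The marginal and the cost}

We choose the atoms $x_k$ of $\mu$ together with affine functions $M_k$, which will describe the potential behind the corner. Put $x_0=K$, $M_0=0$ and $\varepsilon=(\beta-1)/2$. For $k\ge1$, the function $\overline M_k:=\max_{i<k}M_i$ has at most $k-1$ corners. So the interval $[Kr^k,Kr^k+(Kr^k)^{1-\varepsilon}]$ has a subinterval of length $(Kr^k)^{1-\varepsilon}/k$ on which $\overline M_k=M_{j(k)}$ for some $j(k)<k$. Let $x_k$ be its midpoint, and set
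\[
M_k(y)=M_{j(k)}(y)+U'(x_k)(y-\gamma x_k),\qquad U_k=U(x_k),\qquad I_k=[x_k-1,x_k+1].
\]
Note that $x_k/x_{k-1}=r+o(1)$ and $k\le C\log x_k$.

\begin{lemma}\label{lem:model}
On $I_k$ we have $0\le\overline M_k\le CU_k$, and $M_{j(k)}-M_i\ge x_k^{1+\varepsilon}/(Ck)$ for all $i<k$ with $i\ne j(k)$.
\end{lemma}

\begin{proof}
By induction, $M_k(0)\le0$ and $0\le M_k'\le\sum_{1\le i\le k}U'(x_i)\le Cx_k^{\beta-1}$. This proves the first claim. Since $M_k(x_k)<\overline M_k(x_k)$, we have $\overline M_{k+1}=\overline M_k$ near $x_k$. By convexity, $\overline M_{k+1}'(x_{k+1})\ge\overline M_k'(x_k)$. It follows that $M'_{k+1}-M'_k\ge x_k^{\beta-1}/C$, and this also holds for $k=0$.

Next, $x_{j(k)}\ge x_k/C$. This is clear if $x_k<2\gamma x_1$. Otherwise, take the largest $i$ with $2\gamma x_i\le x_k$, and note that
\[
Cx_{j(k)}^{\beta-1}x_k\ge M_{j(k)}(x_k)\ge M_i(x_k)\ge U'(x_i)(x_k-\gamma x_i)\ge x_k^\beta/C.
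\]
So for every $i<k$ with $i\ne j(k)$, the slope of $M_{j(k)}-M_i$ is at least $x_k^{\beta-1}/C$ in absolute value. This function is nonnegative within distance $x_k^{1-\varepsilon}/(Ck)$ of $x_k$. As $\beta-\varepsilon=1+\varepsilon$, the second claim follows.
\end{proof}

Let $m_k=e^{-aU_k}/x_k$ and
\[
\mu=m_\circ\delta_0+\sum_{k\ge1}m_k(\delta_{x_k}+\delta_{-x_k}),
\]
where $m_\circ=1-o(1)$ is the remaining mass. Send each atom $\pm x_k$ to the uniform law on $\pm I_k$. For large $K$ this uses at most half of the density of $\nu$ at each point. Send the atom at $0$ to the remainder, which is symmetric and equivalent to $\nu$. By Remark~\ref{rem:order}, strict convex order holds. The uniform law on $I_k$ also shows that $\Lambda^*(x_k)\le U_k+C$, so $(\mathrm L_a)$ holds.

Up to the constant that normalizes $R$, the cost is
\[
c(x,y)=u_0(y):=K^2\min\{(|y|-K)_+,R_0\}.
\]
Here $R_0$ is so large that $\int e^{K^2(y-K)-1-u_0(y)}\nu(\mathrm dy)\le1$, which is possible because $\beta>1$. This cost is bounded and Lipschitz.

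\subsection{One step of the iteration}

Let $u_n$ be $\psi^n+c$ up to an additive constant, specified below. Given $u_n$, let $\ell_j$, for $j\ge1$, be the affine function such that $e^{\ell_j-u_n}\nu$ is a probability measure with barycenter $x_j$. By symmetry, the affine function for the atom at $0$ is the constant $\ell_\circ=-\log\nu(e^{-u_n})$. The iteration becomes
\[
L^{n+1}_j:=\ell_j-\ell_\circ+\log\frac{m_j}{m_\circ},\qquad
e^{u_{n+1}(y)}=1+\sum_{j\ge1}\bigl(e^{L^{n+1}_j(y)}+e^{L^{n+1}_j(-y)}\bigr),
\]
and $s_n=u_{n+1}-u_n+\ell_\circ+\log m_\circ$. We put $L^n_0=0$ and write $q^n_j$ for the slope of $L^n_j$. Each $u_n$ is even, nonnegative and nondecreasing on $[0,\infty)$, and it is convex for $n\ge1$.

By Jensen's inequality, an affine $\ell$ with $\nu(e^{\ell-u_n})\le1$ satisfies $\ell(x_j)\le\ell_j(x_j)$ and $\ell(0)\le\ell_\circ$. For $n=0$, the choice of $R_0$ gives
\begin{equation}\label{eq:v1}
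v_1:=u_1(x_1)\ge L^1_1(x_1)\ge K^2(x_1-K)-CU_1\ge K^3/C.
\end{equation}
Taking $\ell=\ell_i$ or $\ell=\ell_\circ$, we get $\ell_j(0)\le\ell_\circ\le\ell_j(x_j)$, and $\ell_j\le\ell_k$ on $(-\infty,x_k]$ for $j>k$. For large $K$ and $n,k\ge1$, it follows that $q^n_k\ge0$ and
\begin{gather}
L^n_k(0)\le\log(m_k/m_\circ)\le L^n_k(x_k),\qquad\sum_{j>k}e^{L^n_j}\le e^{L^n_k}\ \text{ on }(-\infty,x_k],\label{eq:ordering}\\
\sum_{j\ge0}e^{L^n_j}\le e^{u_n}\le1+\sum_{j\ge0}e^{L^n_j}\ \text{ on }[0,\infty).\label{eq:sum}
\end{gather}

\begin{lemma}\label{lem:onestep}
For large $K$, we have $0\le\ell_\circ\le C$ at every step. For $n,j\ge1$ and $y\ge1$,
\begin{gather}
L^{n+1}_j(y)\le u_n(y)+U(y)-aU_j+C\log x_j,\label{eq:F1}\\
L^{n+1}_j(x_j)\ge u_n(x_j)-(a-1)U_j-C\log x_j,\label{eq:F2}\\
u_n(x_j)-u_n(x_j-1)-C\le q^{n+1}_j-U'(x_j)\le u_n(x_j+1)-u_n(x_j)+C.\label{eq:F3}
\end{gather}
\end{lemma}

\begin{proof}
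Fix $\zeta>1$ with $\zeta^{3\beta}<a$, and $P\ge3$ with $4\zeta^{3-P}\le\zeta-1$. We show by induction that $u_n(K)\le\log3$ and $u_n(y)\le y^P$ for $y\ge K$. This holds for $n=0$. Assume it for some $n\ge0$. Then $0\le\ell_\circ\le C$.

Since $e^{\ell_j-u_n}\nu$ gives mass at most one to $[\zeta x_j,\zeta x_j+1]$, we have $\ell_j(\zeta x_j)\le2(\zeta^2x_j)^P$. As $\ell_j(x_j)\ge0$, this gives $q^{n+1}_j\le2\zeta^{2P}x_j^{P-1}/(\zeta-1)$. The same mass bound on $[y-(1+q^{n+1}_j)^{-1},y]$ now gives \eqref{eq:F1}.

Let $y\ge K$. By \eqref{eq:F1}, the indices $j\ge1$ with $\zeta^3x_j\ge y$ contribute at most $e^{u_n(y)}/3$ to $\sum_je^{L^{n+1}_j(y)}$. The other indices $j\ge1$ satisfy $q^{n+1}_jy\le y^P/2$, so by \eqref{eq:ordering} they contribute at most $e^{y^P/2}$. There are none of them if $y=K$. By \eqref{eq:sum}, $e^{u_{n+1}(K)}\le3$ and $e^{u_{n+1}(y)}\le2+e^{y^P/2}+e^{y^P}/3\le e^{y^P}$. This closes the induction.

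For $n\ge1$, convexity of $u_n$ and the identity in \eqref{eq:variational} give $\ell_j(x_j)\ge u_n(x_j)+\Lambda^*(x_j)$. For $x\ge2$ we have $\int e^{U'(x)y-U(y)}\mathrm dy\le Cxe^{xU'(x)-U(x)}$, so $\Lambda^*(x)\ge U(x)-C\log x$. This proves \eqref{eq:F2}. Finally, Lemma~\ref{lem:logconcave}(a) shows that the concave function $f=\ell_j-u_n-U$ satisfies $f(x_j\pm1)\le f(x_j)+C$. Since $U''\le1$ on $[1,\infty)$, this is \eqref{eq:F3}.
\end{proof}

\subsection{The traveling corner}

\begin{proposition}\label{prop:corner}
There are constants $C_1,C_2$ such that, for large $K$ and every $k\ge1$, there is a time $n_k\ge1$ with the following properties:
\begin{enumerate}
\item $|L^n_i(y)-M_i(y)|\le C_1i(x_i+y)$ for all $n\ge n_k$, $i<k$ and $y\ge0$;
\item $u_{n_k}(x_{k-1})\le C_2U_k$;
\item $v_k:=u_{n_k}(x_k)\ge r^{p(k-1)}v_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $C_2\ge1$ with $\overline M_k\le(C_2-1)U_k$ on $I_k$. For $k=1$ take $n_1=1$; we saw that $u_1(K)\le\log3$. Assume the claim for $k$. By (3), \eqref{eq:v1} and $p>\beta$, we have $U_k=o(v_k)$.

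Put $T_n=\log\sum_{j\ge k}e^{L^n_j}$ and $c_1=(a-1)/2$. By (1), Lemma~\ref{lem:model}, \eqref{eq:sum} and \eqref{eq:F1}, the following hold on $I_k$ for $n\ge n_k$:
\begin{equation}\label{eq:split}
e^{u_n}\le3e^{L^n_{j(k)}}+e^{T_n},\qquad L^n_{j(k)}=\overline M_k+o(U_k),\qquad T_{n+1}\le u_n-(2c_1-o(1))U_k.
\end{equation}
Consequently
\begin{equation}\label{eq:T}
T_{n+1}\le\max\{\overline M_k,T_n\}-c_1U_k\quad\text{on }I_k.
\end{equation}
In particular, there is a first time $m\ge n_k$ with $u_m(x_k-1)\le C_2U_k$. By \eqref{eq:split} and \eqref{eq:ordering}, for $n\ge n_k$,
\begin{equation}\label{eq:active}
L^n_k\le u_n\le L^n_k+\log4\quad\text{on }[x_k-1,x_k]\cap\{u_n>C_2U_k\}.
\end{equation}

\emph{The corner approaches $x_k$.}
For $n_k\le n<m$, \eqref{eq:active} applies on all of $[x_k-1,x_k]$. So \eqref{eq:F2} and \eqref{eq:F3} give
\[
L^{n+1}_k(x_k)\ge L^n_k(x_k)-(a-1)U_k-C\log x_k,\qquad q^{n+1}_k\ge q^n_k+U'(x_k)-C.
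\]
By \eqref{eq:pivot} and $\gamma'>\gamma$, it follows that $L^{n+1}_k(\gamma'x_k)\ge L^n_k(\gamma'x_k)$. At time $n_k$ we have $L^{n_k}_k(x_k)\ge v_k-\log4$ by \eqref{eq:active}, and $L^{n_k}_k(x_{k-1})\le C_2U_k$ by (2). Extrapolating to $\gamma'x_k$, we get
\[
L^m_k(\gamma'x_k)\ge L^{n_k}_k(\gamma'x_k)\ge\Bigl(\frac{\gamma'r-1}{r-1}-o(1)\Bigr)v_k.
\]
By \eqref{eq:ordering}, $L^m_k(x_k)\ge-CU_k$. Interpolating at $x_{k+1}\in[x_k,\gamma'x_k]$, we obtain
\begin{equation}\label{eq:gain}
u_m(x_{k+1})\ge L^m_k(x_{k+1})\ge(\Gamma-o(1))v_k.
\end{equation}

\emph{The corner passes $x_k$.}
Put $n_{k+1}=m+\lceil u_m(x_k+1)/(c_1U_k)\rceil+2$. We have $T_m\le u_m(x_k+1)$ and $\overline M_k\ge0$ on $I_k$. So \eqref{eq:T} gives $T_n\le\overline M_k-c_1U_k$ on $I_k$ for all $n\ge n_{k+1}-1$. For these $n$, \eqref{eq:split} shows that
\[
L^n_{j(k)}\le u_n\le L^n_{j(k)}+\log4\quad\text{on }I_k.
\]
This gives (2) for $k+1$. By Lemma~\ref{lem:onestep} and \eqref{eq:pivot}, the affine function
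\[
L^{n+1}_k(y)-L^n_{j(k)}(y)-U'(x_k)(y-\gamma x_k)
\]
has slope $O(1)$ and value $O(\log x_k)$ at $x_k$, with constants that do not depend on $C_1$. We fix $C_1$ so that its absolute value is at most $C_1(x_k+y)$ for $y\ge0$. Adding the error bound for $L^n_{j(k)}$ gives (1) for $k+1$.

Finally, by \eqref{eq:F2}, one iteration lowers $u_n(x_{k+1})$ by at most $CU_k$. Hence
\[
v_{k+1}\ge u_m(x_{k+1})-Cu_m(x_k+1)-CU_k.
\]
By convexity and the definition of $m$, $u_m(x_k+1)\le C_2U_k+Cu_m(x_{k+1})/x_k$. With \eqref{eq:gain}, we obtain $v_{k+1}\ge(\Gamma-o(1))v_k\ge r^pv_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix a large $K$ and put $N=N_k:=n_k+\lfloor v_k/(4U_k)\rfloor$. By \eqref{eq:v1} and Proposition~\ref{prop:corner}(3), $N_k\ge r^{(p-\beta)k}$. By \eqref{eq:F2}, one iteration lowers $u_n(x_k)$ by at most $2U_k$. Thus $u_N\ge v_k/2$ on $[x_k,x_k+1]$. On this interval, \eqref{eq:split} gives
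\[
e^{u_{N+1}}\le e^{C_2U_k}+e^{u_N-c_1U_k}\le2e^{u_N-c_1U_k},
\]
and therefore $s_N\le-2$. By \eqref{eq:E} and \eqref{eq:decrement},
\[
E_{N_k}\ge H(\nu\mid\nu^{N_k})\ge\nu([x_k,x_k+1])\ge\exp(-CK^\beta r^{\beta k}).
\]
Given $n\ge1$, take the least $k\ge1$ with $r^{(p-\beta)k}\ge n$. Then $E_n\ge E_{N_k}$, and $r^{\beta k}\le Cn^\theta$ because $\beta/(p-\beta)=\theta$.
\end{proof}

\appendix

\section{Auxiliary proofs}

The facts below are standard, or close to known results. Covariance ellipsoids of exponential tilts underlie the entropic barrier of \cite{BE}. For log-concave measures, the comparison of $\Lambda^*$ with the depth is studied in \cite{BC}, and its exponential integrability in \cite{GT}. We include proofs because we need bounded perturbations. We quote one result: every log-concave probability density $f_0$ on $\R^d$ with mean zero and identity covariance satisfies $f_0(y)\le C_de^{-|y|/C_d}$, where $C_d$ depends only on $d$ \cite[Theorem~2]{KS}.

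Call a probability measure $P$ \emph{$\kappa$-log-concave} if it has a density $f$ with $\kappa^{-1}f_0\le f\le\kappa f_0$ everywhere, for a log-concave function $f_0$. Let $m$ and $\Sigma$ be its mean and covariance, and put $|z|_P=|\Sigma^{-1/2}z|$. Recall that $\chi(t)=\min\{t^2,1\}$.

\begin{lemma}\label{lem:logconcave}
There are $C$ and $\rho_0\in(0,1)$, depending only on $d$ and $\kappa$, such that every $\kappa$-log-concave $P$ has the following properties.
\begin{enumerate}
\item[(a)] $f(m+z)\le C(\det\Sigma)^{-1/2}e^{-|z|_P/C}$ for all $z$, and $f(m+z)\ge C^{-1}(\det\Sigma)^{-1/2}$ if $|z|_P\le2\rho_0$.
\item[(b)] If $r$ is affine and $b=\|r\|_{L^2(P)}>0$, then $P(|r|>tb)\le Ce^{-t/C}$ and $P(|r|\le tb)\le Ct$ for $t>0$. Consequently $b\le CP(|r|)$, and $\chi(b)\le C_\varepsilon\int_A\chi(r)\dd P$ whenever $P(A)\ge\varepsilon$.
\item[(c)] Let $P'$ be $\kappa$-log-concave with density $f'$ and the same mean $m$. Suppose that
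\[
\frac{f'(m+z)f'(m-z)}{f'(m)^2}\le C_0\,\frac{f(m+z)f(m-z)}{f(m)^2}\qquad\text{for }|z|_{P'}\le\rho.
\]
Then $|z|_P\le C'|z|_{P'}$ for all $z$, where $C'$ depends only on $d,\kappa,C_0,\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After replacing $\kappa$ by $\kappa^2$ and changing coordinates, we may assume that $f_0$ is a probability density with mean zero and identity covariance. Then $|m|\le C$ and $I/C\preceq\Sigma\preceq CI$, and the upper bound follows from the quoted result.

For a unit vector $e$, the variable $e\cdot(y-m)$ has mean zero, variance at least $1/C$, bounded fourth moment and bounded density. So $P(e\cdot(y-m)>\rho)\ge1/C$ for a small constant $\rho$. If $|z|\le\rho$, the convex set $\{f_0>f_0(m+z)\}$ misses an open half-space whose boundary contains $m+z$. Hence $\int\min\{f_0(m+z),Ce^{-|y|/C}\}\dd y\ge1/C$, which bounds $f_0(m+z)$ from below.

(b) Under $P$ we can write $r=r(m)+vZ$, where $v\ge0$, $b^2=r(m)^2+v^2$, and $Z$ has a density bounded by $Ce^{-|z|/C}$. This gives the first bound, and the second when $v\ge b/2$. If $0<v<b/2$ and $t\le1/4$, then $P(|r|\le tb)\le C(tb/v)e^{-b/(Cv)}\le Ct$. The remaining cases are trivial. For the consequences, take $t$ so small that $P(|r|\le tb)\le\varepsilon/2$.

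(c) Let $|z|_{P'}=\min\{\rho,\rho_0\}$. By (a), the left-hand side is at least $1/C$, and the right-hand side is at most $CC_0e^{-|z|_P/C}$.
\end{proof}

Assume now that $\nu$ is as in $(\mathrm L_a)$, with barycenter $0$. For $y\in\Omega$, the first paragraph of the proof of Proposition~\ref{prop:halfstep}, with $\psi=c=0$, provides an affine $T_y$ such that $\nu_y:=e^{T_y}\nu$ is a probability measure with barycenter $y$. We have $T_y(y)=H(\nu_y\mid\nu)=\Lambda^*(y)$, and $\Lambda^*(y)\le H(P\mid\nu)$ for every $P$ with barycenter $y$. Let
\[
Q_y(\rho)=\{z:|z-y|_{\nu_y}\le\rho\},
\]
let $U_{y,\rho}$ be the uniform law on this ellipsoid, and recall that $V=\Lambda^*+2$.

\begin{lemma}\label{lem:cramer}
The following hold for $y\in\Omega$.
\begin{enumerate}
\item[(a)] If $0<\rho\le\rho_0$, then $Q_y(\rho)\subset\Omega$, $V\le(1+C\rho)V(y)$ on $Q_y(\rho)$, and
\[
H(U_{y,\rho}\mid\nu)\le V(y)+d\log(1/\rho)+C,\qquad U_{y,\rho}\le C\rho^{-d}e^{(1+C\rho)V(y)}\nu.
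\]
\item[(b)] $1/D(y)\le C_\varepsilon e^{(1+\varepsilon)V(y)}$ for every $\varepsilon>0$.
\item[(c)] $1+|y|\le CV(y)$, and $\nu(V>t)\le Ce^{-t/C}$ for $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:logconcave}(a), $Q_y(2\rho_0)\subset\overline\Omega$ and $U_{y,\rho}\le C\rho^{-d}\nu_y$. Since $H(U_{y,\rho}\mid\nu)=H(U_{y,\rho}\mid\nu_y)+T_y(y)$, the entropy bound follows. Next, $\nu_y((T_y)_-)\le1/e$, so $\nu_y(|T_y|)\le V(y)$. Lemma~\ref{lem:logconcave}(b) gives
\[
|T_y(z)-T_y(y)|\le CV(y)\,|z-y|_{\nu_y},
\]
which proves the density bound. For $z\in Q_y(\rho_0)$, the translate of $U_{y,\rho_0}$ centered at $z$ is at most $C\nu_y$. Hence $V(z)\le T_y(z)+C\le CV(y)$. Convexity of $V$ gives the bound on $Q_y(\rho)$.

(b) Every half-space whose boundary contains $y$ has $U_{y,\rho}$-measure $1/2$. Apply (a) with a small $\rho$.

(c) The first bound holds because the Laplace transform of $\nu$ is finite near $0$. Let $f_0$ be the density of $\bar\nu$. For large $t$, the convex set $K_t=\{f_0\ge e^{-t}\}$ contains a fixed ball $B(0,\rho)$ and is contained in $B(0,Ct)$. If $z\in(1-e^{-t})K_t$, then $B(z,\rho e^{-t})\subset K_t$, and the uniform law on this ball shows that $V(z)\le(d+1)t+C$. By Lemma~\ref{lem:logconcave}(a), the complement of $(1-e^{-t})K_t$ has $\nu$-measure at most $Ct^de^{-t}$.
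\end{proof}

\end{document}
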